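\documentclass[eqsecnum,prd]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{The highly compressed sphere in relativistic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study static spherically symmetric bodies made of the
  Kijowski-Magli material in general relativity. For all values of the
  material constants we prove that every central compression $a>1$
  gives a body of finite radius, and that the solutions converge to a
  singular one as $a\to\infty$. The approach is oscillatory, with
  amplitude $a^{-3/4}(\log a)^{-11/4}$ and an explicit phase, which
  also gives the number of unstable radial modes up to a bounded
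  error. If the radial pressure of the singular body has a simple zero
  at the surface, then the mass-radius curve spirals counterclockwise
  into a limit point. We verify this condition for an explicit range
  of materials which contains aluminum. This proves the behavior that
  Frauendiener and Kabobel observed numerically for aluminum spheres.
\end{abstract}
\maketitle

\section{Introduction}

Relativistic elasticity, in the formulations of Carter and
Quintana~\cite{CQ}, Kijowski and Magli~\cite{KM} and Beig and
Schmidt~\cite{BS}, describes self-gravitating bodies which can sustain
shear. As for a fluid, the static spheres made of a given material
form a family labeled by the compression at the center. Much less is
known about this family, however. The equations have one more unknown,
and the radial pressure need not decrease outwards.

For the Kijowski-Magli (KM) material, whose stored energy is quadratic
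in the logarithmic strain, Park~\cite{Park} showed that the regular
solutions either end at a surface or fill all of space. He obtained a
finite radius for sufficiently small shear modulus and left the
general case open. Frauendiener and Kabobel~\cite{FK} proved existence
near the center for two materials and computed their mass-radius
diagrams. For KM aluminum they found a spiral which appeared to have a
limit point, and they reported that they had no proof of this. Other
relativistic materials have since been studied, in large part
numerically, in~\cite{AnCa,ANPR}. In Newtonian gravity there are
existence theorems for power-law materials~\cite{AlCa,ACL}, and
infinitely many equilibria are found in~\cite{JKCG}. Karlovini,
Samuelsson and Zarroug~\cite{KSZ} reduced the radial oscillations of
elastic stars to a Sturm-Liouville problem and related stability to
the mass-radius curve when density and tangential pressure are
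continuous.

For perfect fluids the spiral was established by Makino~\cite{Makino}
and by Heinzle, R\"ohr and Uggla~\cite{HRU}. Had\v{z}i\'c and
Lin~\cite{HL} proved the turning point principle and showed that the
number of unstable modes tends to infinity along the spiral. Turning
point principles for liquid stars are due to Lam~\cite{Lam} in the
Newtonian case and to Hao and Xu~\cite{HX} in general relativity. The
relativistic results at high density assume that the ratio of pressure
to energy density has a positive limit, so that the core approaches a
hyperbolic fixed point of a scale invariant system. For the KM
material this ratio tends to zero logarithmically, and these theorems
do not apply even without shear. In this respect the problem is closer
to the scalar equations of Miyamoto~\cite{Miyamoto}, which become
scale invariant only in a limit.

Here we determine the behavior of the KM family at large compression.
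For all material constants we settle the question of the radius, find
the limiting solution and the exact rate at which it is approached,
and count the unstable modes. We prove the spiral under a condition on
the surface of the limiting body, and we prove this condition for a
range of solids which includes the aluminum of~\cite{FK}. To our
knowledge no spiral theorem was available for a relativistic elastic
material. The strategy of following the solutions past a fixed point
in scaled variables is taken from~\cite{Makino,HRU}.

The paper is arranged in the following way. Sec.~\ref{sec:prelim}
contains the equations. In sec.~\ref{sec:radius} we show that the
radius is finite, and in sec.~\ref{sec:modes} we relate variations of
the static solution to radial modes. The main results are in
sec.~\ref{sec:large}. Two longer arguments are carried out in the
appendices.

\section{Preliminaries}
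\label{sec:prelim}

\subsection{The material}

We use geometric units and the setting of~\cite{FK}, with a flat
metric for the relaxed state. The space-time metric is
\[
ds^2=e^{2\eta}dt^2-e^{2\xi}dr^2-r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
\qquad e^{-2\xi}=1-\frac{2m}{r}.
\]
The particles at radius $r$ have radius $F(r)$ in the relaxed state.
The radial and tangential compressions are $x=e^{-\xi}F'$ and $y=F/r$.
We put
\[
n=xy^2,\qquad \ell=\log n,\qquad \sigma=\log(y/x),\qquad
v=\ell+\sigma=3\log y .
\]
Thus $n$ is the particle density relative to the relaxed state, and
$\sigma$ measures the shear.

The material is specified by its relaxed density $\rho_0>0$, its shear
modulus $\mu\ge0$ and its bulk modulus $K=\lambda+\frac23\mu>0$. In
all calculations we choose the unit of length so that $K=1$, and we
write
\[
b=\frac{4\mu}{3K},\qquad w=\tfrac12(\ell^2+b\sigma^2),\qquad
p=\ell-b\sigma,\qquad h=\rho_0+w+p .
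\]
The KM energy density and the radial and tangential
pressures~\cite{Park,FK} are then
\begin{equation}
  \rho=n(\rho_0+w),\qquad P=np,\qquad Q=n(\ell+\tfrac12b\sigma).
\end{equation}
In particular $\rho+P=nh$ and $xP_x=n(1+b+p)$, where $P_x$ is the
derivative at fixed $y$.

\subsection{The equations}

A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. With
\[
z=e^{\xi-\sigma},\qquad G=e^{2\xi}\Bigl(\frac mr+4\pi r^2P\Bigr)
\]
the static equations are $\dot\eta=G$ and
\begin{equation}
  \label{eq:static}
  \dot m=4\pi r^3\rho,\qquad \dot v=3(z-1),\qquad
  \dot P=n(3b\sigma-hG).
\end{equation}
The last of these is equivalent to
\begin{equation}
  \label{eq:sigma}
  (1+b+p)\,\dot\sigma=hG-3b\sigma+3(1+p)(z-1).
\end{equation}
The system for $(m,v,\sigma)$ is therefore regular where $r>0$, $r>2m$
and $1+b+p>0$. For each $a$ with $1+b+3\log a>0$ there is, near $r=0$,
a unique solution with a regular center and $x(0)=y(0)=a$. Its
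functions $x$, $y$ and $m/r^3$ are smooth in $r^2$ and
$a$~\cite{RS,Park,FK}. The central pressure is positive for $a>1$.

We will use the particle number, the redshifted enthalpy and the
Tolman mass,
\[
N=\tfrac{4\pi}{3}F^3,\qquad \chi=e^\eta h,\qquad
m_T=re^{\eta-\xi}G=e^{\eta+\xi}(m+4\pi r^3P).
\]
Since $\dot w=p\dot\ell+b\sigma\dot v$ and
$\dot P/n=\dot p+p\dot\ell$, the equations give
\begin{equation}
  \label{eq:id1}
  \dot N=4\pi r^3ne^\xi=3zN,\qquad
  \eta'+\xi'=4\pi re^{2\xi}nh,\qquad
  \dot h=3b\sigma z-hG,\qquad \dot\chi=3b\sigma ze^\eta ,
\end{equation}
and from these
\begin{equation}
  \label{eq:id2}
  \frac{dm_T}{dN}=e^\eta(\rho_0+w+3\ell),\qquad
  \frac{d(N\chi)}{dN}=e^\eta(\rho_0+w+\ell).
\end{equation}

\section{Finiteness of the radius}
\label{sec:radius}

Consider a solution which has $m>0$ and $P>0$ for small $r$ and
satisfies
\begin{equation}
  \label{eq:center}
  m/r\to0,\qquad r^2(\rho+P)\to0,\qquad
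  \sigma\to0\ \text{ or }\ \sigma\to\log3\qquad (r\to0).
\end{equation}
This covers the regular solutions with $a>1$ and the singular solution
constructed below. Let $(0,R)$ be the largest interval on which the
solution exists with $P>0$. Because $\eta$ increases, $e^\eta$ is
bounded near the center, so $Nh$, $N\chi$ and $m_T$ tend to zero
there.

First, $\sigma>0$ on $(0,R)$. Wherever $\sigma\le0$ we have $z>1$, and
then~(\ref{eq:sigma}) gives $\dot\sigma>0$. A point with $\sigma\le0$
would therefore force a negative limit of $\sigma$ at the center. It
follows that $\ell=p+b\sigma>0$, and hence $\rho>\rho_0$ and
$m>\frac{4\pi}3\rho_0r^3$.

Next, $P+2Q=3n\ell\le\Omega\rho$ with
\[
\Omega=3\sqrt{K/(2\rho_0)} .
\]
This is the hypothesis of Andr\'easson's bound on
$2m/r$~\cite{Andreasson}. We include a short derivation because we
need it with a singular center. Let
$B=m_T-(1+\Omega)re^\eta(1-e^{-\xi})$. From
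\begin{gather*}
  m_T'\le4\pi r^2(1+\Omega)e^{\eta+\xi}\rho,\qquad
  (re^{\eta-\xi})'=e^{\eta+\xi}\bigl(1+4\pi r^2(P-\rho)\bigr),\\
  (re^\eta)'=e^{\eta+\xi}\bigl(\cosh\xi+4\pi r^2Pe^\xi\bigr)
\end{gather*}
we obtain
\[
B'\le(1+\Omega)e^{\eta+\xi}\bigl[1-\cosh\xi+4\pi r^2P(1-e^\xi)\bigr]\le0 .
\]
As $B$ vanishes at the center, $G\le(1+\Omega)(e^\xi-1)$. On the other
hand $G\ge\frac12(e^{2\xi}-1)$, since $P>0$. Therefore
\begin{equation}
  \label{eq:buchdahl}
  e^\xi\le1+2\Omega,\qquad G\le2\Omega(1+\Omega).
\end{equation}

The lower bound on $m$ shows that $R$ is finite. Moreover,
$-3<\dot v\le6\Omega$ and $0<\sigma<v$. On $[r_1,R)$ the solution thus
stays in a compact subset of the regular domain, and this subset
depends only on $r_1>0$ and an upper bound for $v(r_1)$. Hence the
solution extends beyond $R$, which means that $P(R)=0$. It can be
joined there to a Schwarzschild exterior with mass $M=m(R)$. We have
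proved the following.

\begin{theorem}
  \label{thm:radius}
  Let $\rho_0>0$, $K>0$ and $\mu\ge0$. For every $a>1$ the regular
  solution describes a body with finite radius $R(a)$ and mass $M(a)$,
  and
  \[
  \frac{8\pi}{3}\rho_0R^2<\frac{2M}{R}\le1-\frac1{(1+2\Omega)^2}.
  \]
\end{theorem}

\section{Variations and radial modes}
\label{sec:modes}

Let $\zeta e^{i\omega t}$ be a small radial displacement of the
particles. We write $\delta$ for the perturbation at fixed $r$ and
$\Delta=\delta+\zeta\del_r$ for the perturbation at fixed $N$, and we
put $\Pi=\Delta P$. The linearized field equations are~\cite{KSZ}
\begin{equation}
  \label{eq:firstlaw}
  \Delta m=-4\pi r^2P\zeta
\end{equation}
and
\[
\Delta\Bigl[P'+\frac nr(hG-3b\sigma)\Bigr]
=\omega^2e^{2\xi-2\eta}(\rho+P)\zeta .
\]
By~(\ref{eq:firstlaw}) we have $\Delta\xi=-\eta'\zeta$, so that
$\Delta x/x=\eta'\zeta-\zeta'$, while $\Delta y/y=-\zeta/r$. With
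$\Delta(P')=\Pi'-P'\zeta'$ the equations take the form
\begin{equation}
  \label{eq:puls}
  \zeta'=\alpha_1\zeta-\frac{\Pi}{xP_x},\qquad
  \Pi'=\bigl[\alpha_2+\omega^2e^{2\xi-2\eta}(\rho+P)\bigr]\zeta+\alpha_3\Pi .
\end{equation}
We only need to know that the $\alpha_i$ are smooth functions of
$(r,m,v,\sigma)$ on the regular domain.

The boundary conditions are regularity at the center and $\Pi(R)=0$.
This is a Sturm-Liouville problem for $\omega^2$, to which the usual
oscillation theorem applies~\cite{KSZ}. We use it in Pr\"ufer's form.
Let $\theta(r)$ be the continuous polar angle of the vector
$(\Pi,-\zeta)$ for the solution which is regular at the center, with
$\theta(0)=0$. Then $\theta>0$ for $r>0$, and $\theta(R)$ increases
strictly from $0$ to $\infty$ as $\omega^2$ runs through the real
line. The number $j(a)$ of unstable modes, i.e., of eigenvalues
$\omega^2<0$, is therefore
\begin{equation}
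  \label{eq:count}
  j(a)=\#\bigl\{k=0,1,2,\dots:\ (k+\tfrac12)\pi<\theta(R)\big|_{\omega=0}\bigr\}.
\end{equation}

As in the static approach to stability~\cite{HTWW,KSZ,HX}, the
solution with $\omega=0$ comes from the family of equilibria. Let
$\delta=\del/\del a$ and $\zeta=-\delta N/N'$. We have to
check~(\ref{eq:firstlaw}). As a function of $n$ and $v$ the energy
density satisfies $d\rho=h\,dn+nb\sigma\,dv$. Furthermore
$\delta n/n=\delta N'/N'-e^{2\xi}\delta m/r$ and $\delta v=\delta N/N$.
Varying $m'=4\pi r^2\rho$ and using~(\ref{eq:id1}) we find
\[
\bigl(e^{\eta+\xi}\delta m-\chi\,\delta N\bigr)'=0 .
\]
The bracket vanishes at the center. So
$\delta m=-4\pi r^2(\rho+P)\zeta$, which is~(\ref{eq:firstlaw}). Thus
$(\zeta,\Pi)$ solves~(\ref{eq:puls}) with $\omega=0$. It is the
regular solution, because $\zeta=-r/a+O(r^3)$ and $\Pi(0)>0$. From now
on $\theta$ refers to this solution.

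If $P'(R)\ne0$, then $R$ and $M$ are smooth near the given value of
$a$. Differentiating $P(R)=0$ and $M=m(R)$ gives
\begin{equation}
  \label{eq:surface}
  \frac{dR}{da}=\zeta+\frac{\Pi}{|P'|},\qquad
  \frac{dM}{da}=4\pi R^2\rho\,\frac{\Pi}{|P'|}\qquad\text{at } r=R.
\end{equation}
As a linear map of $(\Pi,-\zeta)$ this has positive determinant.

\section{Large central compression}
\label{sec:large}

\subsection{The singular body}
\label{sec:singular}

We introduce the variables
\begin{equation}
  \label{eq:UV}
  \eps=\frac1\ell,\qquad U=\frac{\ell m}{2r},\qquad V=\pi\ell^3r^2n .
\end{equation}
Then $z=e^{-\sigma}(1-4\eps U)^{-1/2}$, and the static equations
become the autonomous system
\begin{equation}
  \label{eq:scaled}
  \begin{aligned}
    \dot\ell&=-D, &
    \dot U&=V\bigl(1+\eps^2(2\rho_0+b\sigma^2)\bigr)-U-\eps DU,\\
    \dot\sigma&=3(z-1)+D,\qquad &
    \dot V&=V\bigl(2-(1+3\eps)D\bigr),
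  \end{aligned}
\end{equation}
where $D$ is given by
\begin{equation}
  \label{eq:D}
  \bigl(1+\eps(1+b-b\sigma)\bigr)D
  =\bigl(1+2\eps+\eps^2(2\rho_0+b\sigma^2-2b\sigma)\bigr)
   \frac{U+2\eps V(1-b\eps\sigma)}{1-4\eps U}-3b\eps(z-1+\sigma).
\end{equation}
The powers of $\ell$ in~(\ref{eq:UV}) are chosen so that the right
hand sides are smooth at $\eps=0$. There $D=U$ and
\begin{equation}
  \label{eq:iso}
  \dot U=V-U,\qquad \dot V=V(2-U),\qquad
  \dot\sigma=3(e^{-\sigma}-1)+U .
\end{equation}
The material constants have dropped out, and the first two equations
are those of the Newtonian isothermal sphere. The system has the fixed
point $S=(2,2,\log3)$.

Near $S$ we use $\tau=-\ell$ as the independent variable and
write~(\ref{eq:scaled}) as
\[
\frac{dZ}{d\tau}=\cF(\eps,Z),\qquad Z=(U,V,\sigma).
\]
The matrix
\[
A_0=\del_Z\cF(0,S)=\frac12
\begin{pmatrix}-1&1&0\\-2&0&0\\1&0&-1\end{pmatrix}
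\]
has the eigenvalues $\Lambda_0=(-1+i\sqrt7)/4$, $\bar\Lambda_0$ and
$-1/2$. Choose a scalar product for which $A_0$ is normal. There are a
closed ball $\cB$ around $S$ and a number $\ell_1$ such that, for
$Z\in\cB$ and $\ell\ge\ell_1$, we have $D>1$, $p>0$ and
$\langle W,\del_Z\cF\,W\rangle\le-|W|^2/5$ for all $W$. Since
$\cF(\eps,S)=O(\eps)$, we can increase $\ell_1$ so that $\cF$ points
inwards on the boundary of $\cB$. Two solutions which lie in $\cB$ at
$\ell'$ then remain there down to $\ell_1$, and
\begin{equation}
  \label{eq:contract}
  |Z(\ell)-\tilde Z(\ell)|\le e^{-(\ell'-\ell)/5}\,
  |Z(\ell')-\tilde Z(\ell')|,\qquad \ell_1\le\ell\le\ell'.
\end{equation}

It follows that the solutions with $Z(\ell')=S$ converge as
$\ell'\to\infty$. Their limit $Z_*$ is the only solution which stays
in $\cB$ for all $\ell\ge\ell_1$. The convergence is locally uniform
in $(\rho_0,b)$, so $Z_*$ depends continuously on the material. Let
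$Z_0(\eps)$ be the zero of $\cF(\eps,\cdot)$ near $S$. Because
$d\eps/d\tau=\eps^2$, it solves the differential equation up to an
error $O(\ell^{-2})$, and the same contraction estimate gives
\begin{equation}
  \label{eq:slow}
  |Z_*(\ell)-Z_0(1/\ell)|\le C\int_\ell^\infty e^{-(t-\ell)/5}t^{-2}\,dt
  =O(\ell^{-2}).
\end{equation}

We recover $r$ and $m$ from~(\ref{eq:UV}). This gives a solution of
the static equations with $\ell\sim2\log(1/r)$ and
\begin{equation}
  \label{eq:singular}
  \rho_*\sim\frac1{2\pi r^2\log(1/r)},\qquad
  \frac{m_*}{r}\sim\frac2{\log(1/r)},\qquad \frac{y_*}{x_*}\to3
  \qquad(r\to0).
\end{equation}
It satisfies~(\ref{eq:center}), so by sec.~\ref{sec:radius} it has a
finite radius $R_*$ and mass $M_*$. We call it the singular body.

\subsection{The spiral}

To state the main result we define an amplitude and a phase by
\begin{equation}
  \cA(a)=a^{-3/4}(\log a)^{-11/4},\qquad
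  \Theta(a)=\frac{3\sqrt7}{4}\log a+\beta\log\log a,\qquad
  \beta=\frac{53+(6\log3-4)\,b}{4\sqrt7}.
\end{equation}

\begin{theorem}
  \label{thm:main}
  Let $\rho_0>0$, $K>0$ and $\mu\ge0$. The following holds as
  $a\to\infty$.

  (i) For each $r\in(0,R_*)$ there is a vector $C(r)\in\mathbb C^3$,
  with linearly independent real and imaginary parts, such that
  \[
  (m,x,y)(r;a)=(m_*,x_*,y_*)(r)
  +\cA(a)\Bigl[\re\bigl(C(r)e^{i\Theta(a)}\bigr)+o(1)\Bigr].
  \]

  (ii) The number of unstable radial modes is
  $j(a)=\Theta(a)/\pi+O(1)$.

  (iii) If $P_*'(R_*)\ne0$, then $R(a)$ and $M(a)$ are smooth for
  large $a$, and there is a real matrix $T$ with $\det T>0$ such that
  \begin{equation}
    \label{eq:spiral}
    \begin{pmatrix}R(a)-R_*\\M(a)-M_*\end{pmatrix}
    =\cA(a)\left[T\begin{pmatrix}\cos\Theta(a)\\\sin\Theta(a)\end{pmatrix}
      +o(1)\right].
  \end{equation}
  This expansion may be differentiated once with respect to $\log a$.
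\end{theorem}

Let $s=3\log a$ be the central value of $\ell$, and let $Z(\ell;s)$ be
the regular solution. In appendix~\ref{app:approach} we prove that,
for large $s$, it reaches $\ell=\ell_1$ with positive pressure, that
$Z(\ell_1;s)\to Z_*(\ell_1)$, and that
\begin{equation}
  \label{eq:key}
  \del_sZ(\ell_1;s)=\re\Bigl[e^{\Lambda_0s}s^{\Lambda_1}
  \bigl(C_1+o(1)\bigr)\Bigr],\qquad \Lambda_1=-\frac{11}4+i\beta,
\end{equation}
where $\re C_1$ and $\im C_1$ are linearly independent. The factor
$e^{\Lambda_0s}s^{\Lambda_1}$ is a constant multiple of
$\cA e^{i\Theta}$. We now deduce the theorem.

Fix $r_1\in(0,R_*)$. The hypersurfaces $\ell=\ell_1$ and $r=r_1$ are
both transversal to the singular solution. Hence the flow defines a
local diffeomorphism from $Z(\ell_1)$ to $(m,x,y)(r_1)$, and
$R(a)>r_1$ for large $a$. So $\del_s(m,x,y)(r_1)$ also has the
form~(\ref{eq:key}). Integrating from $\infty$ to $s$ divides the
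leading term by $\Lambda_0$. This proves~(i).

For the rest we take $\delta=\del/\del s$, which does not change
$\theta$. The linear map from $(\delta m,\delta x,\delta y)$ to
$(\Delta m,\zeta,\Pi)$ at $r_1$ converges to an invertible one,
because $N'>0$ and $P_x>0$. The vector $\cA^{-1}(\Delta m,\zeta,\Pi)$
thus approaches a non-degenerate ellipse. By~(\ref{eq:firstlaw}) this
ellipse lies in the plane $\Delta m=-4\pi r_1^2P_*\zeta$, so it stays
non-degenerate when $\Delta m$ is dropped. Therefore
\begin{equation}
  \label{eq:ellipse}
  \begin{pmatrix}\Pi\\-\zeta\end{pmatrix}(r_1)
  =\cA\left[T_1\begin{pmatrix}\cos\Theta\\\sin\Theta\end{pmatrix}+o(1)\right],
  \qquad\det T_1\ne0 .
\end{equation}
Since $\theta(r_1)$ is continuous in $a$, it equals $\pm\Theta+O(1)$,
with the sign of $\det T_1$. But $\theta$ is positive, so
$\det T_1>0$. On $[r_1,R(a)]$ the solutions stay in a compact set
independent of $a$, by sec.~\ref{sec:radius}. The coefficients
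of~(\ref{eq:puls}) with $\omega=0$ are uniformly bounded there, and so
is the change in $\theta$. Thus $\theta(R)=\Theta+O(1)$, and (ii)
follows from~(\ref{eq:count}).

Finally, let $P_*'(R_*)\ne0$. For large $a$ the first zero of $P$ is
then simple and tends to $R_*$. The propagator of~(\ref{eq:puls}) from
$r_1$ to $R(a)$ and the map~(\ref{eq:surface}) converge to matrices
with positive determinant. Hence $d(R,M)/ds$ has the
form~(\ref{eq:ellipse}), again with positive determinant. Integration
composes this matrix with multiplication by $1/\Lambda_0$ in
$\mathbb C=\mathbb R^2$, which preserves the orientation. This
proves~(iii).

By~(\ref{eq:spiral}) the curve crosses the line $R=R_*$ transversally
infinitely often, at masses which differ from $M_*$ and tend to it. So
there are bodies of radius $R_*$ with infinitely many different
masses. For any $k$, every radius close enough to $R_*$ occurs with at
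least $k$ different masses. Four were seen in~\cite{FK}.

\subsection{The surface condition and aluminum}

The condition in (iii) is not automatic, since the shear term
in~(\ref{eq:static}) acts against gravity. For other stored energies,
disconnected mass-radius diagrams have been found
numerically~\cite{ANPR}. For $\mu=0$ we always have $P'<0$. As $Z_*$
depends continuously on the material, the condition holds for any
given $\rho_0$ and $K$ if $\mu$ is small enough. The next theorem
covers shear moduli of the size found in metals.

\begin{theorem}
  \label{thm:solid}
  Suppose that
  \begin{equation}
    \label{eq:range}
    0\le\mu\le K/3,\qquad 0<K\le10^{-8}\rho_0 .
  \end{equation}
  Then $P'(R)<0$ for the singular body and for all regular bodies. The
  mass-radius diagram is a smooth immersed curve for $1<a<\infty$,
  which starts at the origin and ends in the spiral~(\ref{eq:spiral}).
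  Let $\psi(a)$ be the continuous polar angle of its tangent
  $d(R,M)/da$, with $0<\psi<\pi$ for $a$ near $1$. Then
  $j(a)=\lceil\psi(a)/\pi\rceil-1$ for all $a>1$.
\end{theorem}

The inequality $P'(R)<0$ is proved in appendix~\ref{app:surface}.
Since $(\zeta,\Pi)\ne0$, eq.~(\ref{eq:surface}) then shows that the
curve is smooth and immersed. The appendix also shows that $z<1$, so
that $v$ decreases and, at the surface,
\[
\tfrac{4\pi}3\rho_0R^2<M/R\le\xi<\sigma<v<3\log a .
\]
Hence $R$, $M$ and $\theta(R)$ tend to zero as $a\to1$. The
map~(\ref{eq:surface}) preserves the orientation and takes the
half-plane $\Pi>0$ to the half-plane $dM/da>0$. By continuity,
$\theta(R)>(k+\frac12)\pi$ if and only if $\psi>(k+1)\pi$, and the
formula for $j$ follows from~(\ref{eq:count}). In particular, there is
no unstable radial mode up to the first critical point of the mass.

The aluminum of~\cite{FK} has $\rho_0=2720\,\mathrm{kg/m^3}$,
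$\lambda=63.3\,\mathrm{GPa}$ and $\mu=25\,\mathrm{GPa}$. This gives
$\mu/K\approx0.313$ and $K/(\rho_0c^2)\approx3.3\times10^{-10}$, so
that~(\ref{eq:range}) holds. The limit point suspected there exists,
and it is the radius and mass of the singular body.

\section{Conclusion}

Every KM sphere has a finite radius, and at large central compression
the solutions tend to a singular body. Its core is a Newtonian
isothermal sphere up to logarithmic corrections. For this reason the
decay rate and the leading frequency of the oscillation are the same
for all materials, and the shear modulus enters the growth of the
phase only through the $\log\log a$ term. The number of unstable
radial modes grows like $\frac{3\sqrt7}{4\pi}\log a$.

These are asymptotic statements. By~(\ref{eq:D}) the limiting regime
requires $\ell^2\gg\rho_0/K$. For aluminum this lies far beyond the
range computed in~\cite{FK}, so the rates should not be expected to
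fit the first turns of the spiral.

Some questions remain open. The constants in~(\ref{eq:range}) come
from the method. Outside this range we have verified the surface
condition only for small $\mu$, without an explicit threshold. For the
neutron star like material of~\cite{FK}, part (iii) of
Theorem~\ref{thm:main} is therefore still conditional, whereas
Theorem~\ref{thm:radius} and parts (i) and (ii) apply. We have not
treated a curved relaxed metric or the Beig-Schmidt stored energy.

\appendix

\section{The approach to the singular solution}
\label{app:approach}

We prove~(\ref{eq:key}). We need the following case of Levinson's
theorem~\cite{Levinson,Eastham}.

\begin{theorem}[Levinson]
  Let $\nu_1,\dots,\nu_d$ be continuous complex functions on
  $[t_0,\infty)$ such that none of the functions $\re(\nu_j-\nu_k)$
  changes sign. Let $H$ be a continuous, integrable matrix function.
  Then for each $j$ the system
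  $du/dt=(\mathrm{diag}(\nu_1,\dots,\nu_d)+H)u$ has a solution for
  which $u(t)\exp(-\int_{t_0}^t\nu_j)$ tends to the $j$-th unit vector
  as $t\to\infty$.
\end{theorem}

\subsection{The core}

Put $d=s-\ell$ and $\eps_c=1/s$, so that $\eps=\eps_c/(1-\eps_cd)$.
Then~(\ref{eq:scaled}) is a system for $(d,U,V,\sigma)$ which depends
smoothly on the parameter $\eps_c$, also at $\eps_c=0$. The origin is
a fixed point with eigenvalues $2$, $0$, $-1$ and $-3$. On the regular
solution all four variables are $O(r^2)$. So it is the branch $V>0$ of
the one-dimensional unstable manifold, and compact pieces of this
manifold depend smoothly on $\eps_c$.

For $\eps_c=0$ the branch solves~(\ref{eq:iso}) with $U,V>0$. The
function $\frac12(U-2)^2+V-2\log V$ is proper on $V>0$ and has
derivative $-(U-2)^2$. By LaSalle's principle $(U,V)\to(2,2)$. The
derivative of $e^\sigma$ is $3-(3-U)e^\sigma$, so $\sigma\to\log3$. As
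$\dot d=U>0$, we may write this orbit as $Z^0(d)$, with $0<d<\infty$.

Fix $d_0$ such that $Z^0(d_0)$ is in the interior of $\cB$. For large
$s$ the regular solution lies in $\cB$ at $\ell=s-d_0$. Up to this
point $d$ and $\sigma$ are bounded, so $p>0$. Now~(\ref{eq:contract})
gives
\begin{equation}
  \label{eq:close}
  |Z(\ell;s)-Z_*(\ell)|\le Ce^{-(s-\ell)/5},\qquad
  \ell_1\le\ell\le s-d_0 ,
\end{equation}
and in the same way $|Z^0(d)-S|\le Ce^{-d/5}$. Here and below the
constants do not depend on $s$.

Let $W=\del_sZ$, taken at fixed $\ell$. For fixed $k\ge d_0$ the
function $Z(s-k;s)$ is smooth in $1/s$, so its total derivative with
respect to $s$ is $O(s^{-2})$. Hence
\begin{equation}
  \label{eq:Win}
  W(s-k;s)\to\del_dZ^0(k)\qquad(s\to\infty).
\end{equation}

\subsection{The eigenvalues}

Let $A(\eps)=\del_Z\cF(\eps,Z_0(\eps))$, and let $\Lambda(\eps)$ be
its eigenvalue near $\Lambda_0$. In this subsection we drop terms
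$O(\eps^2)$ and write $\sigma_0=\log3$. From~(\ref{eq:D}),
\[
D=U+\eps D_1,\qquad
D_1=(1-b+b\sigma)U+4U^2+2V-3b(e^{-\sigma}-1+\sigma).
\]
At $S$ we have $D_1=22-b\sigma_0$, and the gradient of $D_1$ is
$(17-b+b\sigma_0,\,2,\,0)$. The equations $\dot U=\dot V=0$ show that,
at $Z_0(\eps)$,
\[
D=\frac2{1+3\eps},\qquad U=2-(28-b\sigma_0)\eps,\qquad
V=2-(24-b\sigma_0)\eps .
\]
The derivatives of $\dot U$ and $\dot V$ with respect to $\sigma$
vanish there to this order. So $\Lambda$ is an eigenvalue of the
$(U,V)$ block of $A$, which is
\[
\frac{1+3\eps}{2}
\begin{pmatrix}-1-4\eps&1\\-2-(16-2b+3b\sigma_0)\eps&\ -4\eps\end{pmatrix}.
\]
Its trace is $-\frac12(1+11\eps)$ and its determinant is
$\frac14\bigl(2+(32-2b+3b\sigma_0)\eps\bigr)$. This gives
$\re\Lambda=-\frac14(1+11\eps)$ and
$16(\im\Lambda)^2=7+(106-8b+12b\sigma_0)\eps$. Thus
$\Lambda=\Lambda_0+\Lambda_1\eps+O(\eps^2)$, with $\Lambda_1$ as
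in~(\ref{eq:key}). We put
\[
\Phi(\ell,\ell')=\exp\int_\ell^{\ell'}\Lambda(1/t)\,dt .
\]
Then $\Phi(\ell_1,s)\,e^{-\Lambda_0s}s^{-\Lambda_1}$ has a non-zero
limit as $s\to\infty$.

\subsection{The variational equation}

The vector $W$ satisfies $dW/d\tau=\del_Z\cF\,W$. By~(\ref{eq:slow})
and~(\ref{eq:close}),
\[
\del_Z\cF=A(\eps)+O(\kappa),\qquad \kappa=\ell^{-2}+e^{-(s-\ell)/5},
\]
and the integral of $\kappa$ over $[\ell_1,s]$ is bounded. Choose
smooth eigenvectors $u_1(\eps)$ for $\Lambda$ and $u_3(\eps)$ for the
real eigenvalue of $A(\eps)$. Their derivatives with respect to $\tau$
are $O(\ell^{-2})$. Write
\[
W=2\re\bigl(\Phi(\ell,s)\,c\,u_1\bigr)+|\Phi(\ell,s)|\,c_3\,u_3
\]
with $c$ complex and $c_3$ real. Then
\begin{equation}
  \label{eq:c}
  \frac{dc}{d\tau}=O(\kappa)(|c|+|c_3|),\qquad
  \frac{dc_3}{d\tau}=-\gamma c_3+O(\kappa)(|c|+|c_3|),
\end{equation}
where $\gamma=\frac14+O(\eps)$. We may assume that $\ell_1$ was chosen
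so large that $\gamma\ge\frac18$. By Gronwall's inequality $c$ and
$c_3$ are bounded on $[\ell_1,s-d_0]$. The same argument along $Z_*$,
where $\kappa=\ell^{-2}$, bounds the propagator from $\ell=k$ to
$\ell=\ell_1$ by $C|\Phi(\ell_1,k)|$.

By~(\ref{eq:Win}) the value of $c$ at $\ell=s-k$ tends to a limit
$c^0(k)$, the corresponding coefficient of $\del_dZ^0$. Since
$u_3(0)$ is a multiple of $(0,0,1)$, this coefficient is determined by
the $(U,V)$ components of $\del_dZ^0$. These form a non-zero solution
of a closed planar linear system, whose matrix differs from the
$(U,V)$ block of $A_0$ by $O(e^{-k/5})$. Therefore
$|dc^0/dk|\le Ce^{-k/5}|c^0|$, and $c^0(k)=c_\infty+O(e^{-k/5})$ with
$c_\infty\ne0$. Integrating~(\ref{eq:c}) from $\ell=s-k$ to $\ell=k$
we obtain, for large $k$,
\begin{equation}
  \label{eq:limsup}
  \limsup_{s\to\infty}\bigl(|c-c_\infty|+|c_3|\bigr)\Big|_{\ell=k}\le C/k .
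\end{equation}

Levinson's theorem, applied in the basis $u_1,\bar u_1,u_3$, gives a
solution $Y$ of the variational equation along $Z_*$ with
$\Phi(\ell_1,\ell)Y(\ell)\to u_1(0)$ as $\ell\to\infty$. The solutions
$Y$ and $\bar Y$ are linearly independent. By~(\ref{eq:limsup}),
\[
\lim_{k\to\infty}\ \limsup_{s\to\infty}\
\frac{\bigl|W(k;s)-2\re\bigl(c_\infty\Phi(\ell_1,s)Y(k)\bigr)\bigr|}
{|\Phi(k,s)|}=0 .
\]
For fixed $k$ the propagator from $k$ to $\ell_1$ along $Z(\cdot;s)$
converges to the one along $Z_*$. We apply it, use the bound found
above, and let first $s$ and then $k$ tend to infinity. The result is
\[
W(\ell_1;s)=2\re\bigl(c_\infty\Phi(\ell_1,s)Y(\ell_1)\bigr)
+o\bigl(|\Phi(\ell_1,s)|\bigr).
\]
This is~(\ref{eq:key}), with $C_1$ a non-zero multiple of $Y(\ell_1)$.

\section{The pressure at the surface}
\label{app:surface}

Assume~(\ref{eq:range}), i.e., $b\le4/9$ and $\rho_0\ge10^8$, and
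consider a regular body or the singular one. We show that
$P'(R)\ne0$. A double zero of $P$ would require a strongly sheared
outer layer around a dense core. We will see that this contradicts an
inequality of Pohozaev type~\cite{Pohozaev} for the core.

\subsection{Bounds on the relativistic terms}

Let $q=N\chi/m_T$. We have $\Omega<2.2\times10^{-4}$ and
$\ell<10^{-4}(\rho_0+w)$. From~(\ref{eq:id1}), (\ref{eq:id2})
and~(\ref{eq:buchdahl}) it follows that
\[
e^\xi<1.0005,\qquad G<0.0005,\qquad 0.9998<q\le1,\qquad
\dot\xi=(3zq-1)G .
\]
We claim that $z<1$ for $r>0$. Wherever $z\ge1$ we have
$\sigma\le\xi\le G$, and~(\ref{eq:sigma}) gives
\[
\dot\sigma-\dot\xi\ge G\Bigl(\frac{h-3b}{1+b+p}-2\Bigr)
+3(z-1)\Bigl(\frac{1+p}{1+b+p}-G\Bigr)>0,
\]
because $h-2p\ge\rho_0-\frac12$. Since the limit of $\sigma-\xi$ at
the center is not negative, there is no such point.

Put $g=hG$ and $E=w+p$, so that $\dot E=3b\sigma z-g$. Differentiating
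$g=\chi m_Te^{\xi-2\eta}/r$ we find
\[
\frac{\dot g}{g}=3zq-1-3(1-zq)G+\frac{3z}{h}\bigl(b\sigma+q(2\ell+b\sigma)\bigr).
\]
With $0\le b\sigma\le\ell$ this implies
\begin{equation}
  \label{eq:g}
  (3zq-1-3G)\,g\le\dot g\le(3z-1)\,g+12z\ell G .
\end{equation}

\subsection{An inequality for the core}

The function $Npz=\frac{4\pi}3r^3Pe^\xi$ has the dot derivative
$Nz(3\ell-g+p\dot\xi)$. Using $\dot\xi\le2G$, $p\le\ell$
and~(\ref{eq:g}) we obtain
\[
\frac{d}{dN}\bigl[N(E-g-6pz)\bigr]\ge w-5\ell-8G\ell
\ge\tfrac12\ell^2-5.004\,\ell .
\]
The bracket vanishes at the center. Let $\langle\cdot\rangle$ be the
average with respect to $dN$ over the ball of radius $r$. Then
$\langle e^{-\ell}\rangle=N^{-1}\int4\pi r^2e^\xi dr\le1.0005\,e^{-v}$,
and Jensen's inequality gives $\langle\ell\rangle\ge v-0.0005$. The
function $\frac12\ell^2-5.004\,\ell$ is convex, and it increases for
$\ell>5.004$. A second use of Jensen's inequality therefore yields
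\begin{equation}
  \label{eq:poho}
  E-g-6pz\ge\tfrac12v^2-5.005\,v\qquad\text{wherever } v\ge6 .
\end{equation}

\subsection{The outer layer}

Suppose that $P'(R)=0$, and denote surface values by a subscript $R$.
Then $b>0$ and
\begin{equation}
  \label{eq:tangent}
  \ell_R=b\sigma_R\le\tfrac49\sigma_R,\qquad g_R=3\ell_R,\qquad
  E_R=\tfrac12\ell_R(\ell_R+\sigma_R),\qquad
  \dot\sigma_R=-\frac{3(1-z_R)}{1+b}<0 .
\end{equation}
Since $P>0$ inside the body, $\ddot P\ge0$ at $R$, which means
$\dot g\le3b\dot\sigma$. With~(\ref{eq:g}) this gives
\[
\sigma_R\,\frac{1.0015-2.999\,z_R}{1-z_R}\ge\frac{3}{1+b}\ge\frac{27}{13}.
\]
If $\sigma_R\le5/2$, then $z_R>0.082$. The fraction on the left would
be less than $0.824$, and the left hand side less than $2.06<27/13$.
Hence $\sigma_R>5/2$.

By~(\ref{eq:center}) and $\dot\sigma_R<0$ there is a largest $r_0<R$
with $\sigma(r_0)=\sigma_R$. On $[r_0,R]$ we have $\sigma\ge\sigma_R$
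and so $z\le1.0005\,e^{-\sigma_R}<0.083$. Let $X=v(r_0)-v_R>0$. Then
\[
p(r_0)=X,\qquad z(r_0)\ge e^{-\sigma_R},\qquad
E(r_0)-E_R=X\bigl(\tfrac12X+\ell_R+1\bigr).
\]

We derive two inequalities for $X$, $\ell_R$ and $\sigma_R$. On the
layer the lower bound in~(\ref{eq:g}) gives
$d\log g/dv\le\frac13+G/(1-z)<0.334$. Also
$dE/dv\le g/(3\cdot0.917)$. Integrating both we get
\begin{equation}
  \label{eq:I}
  0.917\,\bigl(\tfrac12X+\ell_R+1\bigr)\le\ell_R\,\phi(X),\qquad
  \phi(X)=\frac{e^{0.334X}-1}{0.334X}.
\end{equation}
The upper bound in~(\ref{eq:g}) gives, with
$k_0=3.003\,e^{-\sigma_R}<\frac14$,
\[
\dot g-\dot E\le3zg\,(1+4\ell/h)-3b\sigma z\le k_0g-3b\sigma z\le-k_0\dot E .
\]
Hence $(E-g)(r_0)\le E_R-g_R+k_0(E(r_0)-E_R)$. We insert this
into~(\ref{eq:poho}) at $r_0$. Provided that $X+\ell_R+\sigma_R\ge6$,
the result is
\begin{equation}
  \label{eq:II}
  \Psi(X,\ell_R,\sigma_R)\le0,
\end{equation}
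where, with $v=X+\ell+\sigma$,
\[
\Psi(X,\ell,\sigma)=\tfrac12v^2-5.005\,v+\ell\Bigl(3-\frac{\ell+\sigma}2\Bigr)
-e^{-\sigma}X\bigl[3.003\,(\tfrac12X+\ell+1)-6\bigr].
\]

It remains to see that~(\ref{eq:I}) and~(\ref{eq:II}) cannot both
hold. On the set
\begin{equation}
  \label{eq:set}
  X,\ell\ge0,\qquad\sigma\ge\tfrac52,\qquad X+\sigma\ge7,\qquad
  \tfrac12X+\ell\ge1
\end{equation}
the function $\Psi$ increases in each variable, since
\[
\Psi_X\ge\tfrac34(X+\sigma)-5.005,\qquad
\Psi_\ell\ge\tfrac12(X+\sigma)-2.005,\qquad
\Psi_\sigma\ge X+\sigma-5.005 .
\]
We divide the range of $X$ into the intervals $[X_-,X_+]$ of
Table~\ref{tab}.

\begin{table}[htb]
  \centering
  \begin{tabular}{l|cccccccccc}
    $X_-$ & 0 & 1.8 & 3 & 4 & 5 & 6 & 6.8 & 7.5 & 8 & 9\\
    $X_+$ & 1.8 & 3 & 4 & 5 & 6 & 6.8 & 7.5 & 8 & 9 & $\infty$\\ \hline
    $\phi(X_+)<$ & 1.372 & 1.721 & 2.099 & 2.583 & 3.203 & 3.827 & 4.489
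      & 5.041 & 6.390 & \\
    $\ell_-$ & 3.8 & 2.85 & 2.32 & 1.92 & 1.6 & 1.38 & 1.21 & 1.11 & 0.92 & 0\\
    $\sigma_-$ & 8.55 & 6.4125 & 5.22 & 4.32 & 3.6 & 3.105 & 2.7225 & 2.5
      & 2.5 & 2.5\\
    $\Psi(X_-,\ell_-,\sigma_-)>$ & 2.3 & 1.1 & 0.8 & 0.4 & 0.3 & 0.7 & 0.2
      & 0.2 & 1.4 & 0.7
  \end{tabular}
  \caption{Values of the elementary functions $\phi$ and $\Psi$. In
    each column $\sigma_-=\max(\frac52,\frac94\ell_-)$.}
  \label{tab}
\end{table}

The expression $\ell\phi(X)-0.917(\frac12X+\ell+1)$ is convex in $X$
and increasing in $\ell$. In each of the first nine columns it is
negative for $\ell=\ell_-$, both at $X=0$ and at $X=X_+$.
So~(\ref{eq:I}) and $X\le X_+$ imply $\ell_R\ge\ell_-$. In the last
column this bound is trivial. From~(\ref{eq:tangent}) and
$\sigma_R>5/2$ we then get $\sigma_R\ge\sigma_-$. Every point
$(X_-,\ell_-,\sigma_-)$ belongs to the set~(\ref{eq:set}).
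Thus~(\ref{eq:II}) applies, while
\[
\Psi(X,\ell_R,\sigma_R)\ge\Psi(X_-,\ell_-,\sigma_-)>0 .
\]
This contradiction shows that $P'(R)\ne0$. As $R$ is the first zero of
$P$, we conclude that $P'(R)<0$.

\end{document}
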